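\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\eps}{\epsilon_N}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf Efficient Randomization Inference for All Quantiles\\ of Individual Treatment Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Caughey, Dafoe, Li and Miratrix showed that randomization alone justifies simultaneous confidence intervals for all quantiles of the individual treatment effects. Du and Li recently constructed a band of this kind that converges to the Makarov bound, which is the best bound implied by the two marginal distributions. We determine how close to that bound a valid band can come. For a single quantile, we identify a least favorable population, which gives the exact size of every monotone rank test. For all quantiles together, we prove that the Bonferroni correction in the best existing band is asymptotically unnecessary: the smallest valid constant margin tends to Smirnov's critical value, with no condition on the potential outcomes. Our main result is a band that is simultaneously valid in every finite population and, when the limiting marginals are regular, has the margin of a single one-sided normal interval. A matching minimax bound shows that no valid procedure does better, even if it addresses only one threshold. The proofs rest on a description of the thresholds at which one population can nearly attain the Makarov bound.
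\end{abstract}

\noindent{\bf Keywords}: design-based inference, Kolmogorov--Smirnov statistic, least favorable population, Makarov bound, simultaneous confidence band

\section{Introduction}

\subsection{Randomization inference and quantiles of individual effects}

In an experiment with $n$ units, $m$ of them treated, let $n(c)$ count the units whose treatment effect exceeds $c$. Lower confidence limits for these counts are equivalent to lower limits for the ordered effects $\tau_{(1)}\le\dots\le\tau_{(n)}$. Caughey et al.\ (2023, Theorems 3--5) obtained such limits by maximizing a Fisher randomization $p$-value over the hypothesis $\tau_{(k)}\le c$, and proved that the limits hold simultaneously. Their limit for $n(c)$ never exceeds $m$, because the maximization places all large effects in the treated group.

Su and Li (2024) extended the method to stratified designs. Chen and Li (2024) removed the ceiling of $m$, either by analyzing the two arms separately and applying a Bonferroni correction, or by the device of Berger and Boos (1994). Kim et al.\ (2026) combined several rank statistics. The closest work to ours is Du and Li (2026). They use the Kolmogorov--Smirnov (KS) statistic in the Bonferroni construction, prove that the resulting band converges to the bound of Makarov (1982), and study its local power. For independent sampling, Fan and Park (2010) gave pointwise normal intervals for the Makarov bound, Ruiz and Padilla (2022) gave finite-sample bands, and Firpo et al.\ (2023) gave asymptotic uniform bands.

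Once a band has the right limit, its quality depends on the margin that it subtracts from the estimated bound. We ask how small this margin can be, and how much of it is due to simultaneity.

\subsection{A motivating example}\label{sec:example}

Suppose that 10 of 20 units are treated and that every treated outcome exceeds every control outcome. With 95\% confidence, the band of Du and Li shows that at least 8 units benefit. No statistic in Caughey et al.\ can give more than 10. If the threshold $c=0$ was chosen in advance, the exact test of Section~\ref{sec:exact} gives 14.

Now take a large balanced experiment whose control and treated marginals are close to $\mathcal N(0,1)$ and $\mathcal N(1.35,1)$. The Makarov bound says that at least half of the units benefit. Each of the following simultaneous 95\% bands subtracts a multiple of $(n/4)^{-1/2}$ from the same estimate of this bound.
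\begin{center}
\begin{tabular}{lc}
\hline
Band & Limiting multiple\\
\hline
Du and Li (2026) & 1.358\\
Best constant margin (Theorem~\ref{thm:smirnov}) & 1.224\\
Efficient band (Theorem~\ref{thm:main}) & 0.582\\
\hline
\end{tabular}
\end{center}
The first band needs more than five times as many units to match the margin of the third. By Theorem~\ref{thm:lower}, the third multiple cannot be lowered.

\subsection{Our contribution}

We establish four results.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item For each $k$ and $c$, one population is least favorable for all monotone rank tests of $\tau_{(k)}\le c$. Calibration at this population gives exact $p$-values that are never larger than those of Caughey et al.
\item Among KS bands with a constant margin that are valid in all finite populations, the best constant tends to Smirnov's value at level $\alpha$, rather than at level $\alpha/2$.
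\item There is a band that is valid in all finite populations, is asymptotically no wider than the band in (ii), and at regular marginals needs only the normal quantile $z_\alpha$ times a standard error.
\item The band in (iii) is asymptotically minimax among all valid procedures, including those that are valid at only one threshold.
\end{enumerate}
Results (ii) and (iii) are possible because a band must cover the true effect distribution, and need not cover the whole Makarov curve. This distinction is due to Imbens and Manski (2004). Firpo and Ridder (2019) showed that the Makarov curve is pointwise sharp but generally not uniformly sharp. Our Lemmas~\ref{lem:order} and~\ref{lem:pair} are quantitative finite-population forms of that phenomenon.

Section~\ref{sec:frame} sets up notation, and Section~\ref{sec:exact} treats a single quantile. Section~\ref{sec:geom} states the two lemmas. Sections~\ref{sec:smirnov} and~\ref{sec:eff} apply them to simultaneous inference, and Section~\ref{sec:disc} discusses what remains open. The proofs are in the supplementary material.

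\section{Framework, notation, and existing bands}\label{sec:frame}

\subsection{Potential outcomes and confidence bands}

A \emph{population} is a list of $n$ pairs of real numbers $(Y_i(0),Y_i(1))$, with effects $\tau_i=Y_i(1)-Y_i(0)$. The assignment $Z\in\{0,1\}^n$ is uniform among vectors with $m$ ones, where $0<m<n$. We observe $Z_i$ and $Y_i=Y_i(Z_i)$. Every exchangeable design reduces to this one by conditioning on $m$. Put
\[
p=m/n,\qquad q=1-p,\qquad N=npq,\qquad n(c)=\#\{i:\tau_i>c\}.
\]
The hypothesis $H_{k,c}$ states that $\tau_{(k)}\le c$, or equivalently that $n(c)\le n-k$.

A \emph{band} is a data-dependent function $\ell(c)$. It is \emph{valid at level $\alpha$} if
\[
\Pr\{n(c)/n\ge \ell(c)\text{ for all }c\in\mathbb R\}\ge1-\alpha\quad\text{for every population}.
\]
A valid band gives simultaneous intervals for all quantiles: one asserts $\tau_{(k)}>c$ whenever $n\ell(c)>n-k$. Upper limits follow by negating the outcomes.

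The upper $\alpha$-quantile of a variable $V$ is the smallest $x$ with $\Pr(V>x)\le\alpha$. We write $z_\alpha$ for that of the standard normal law $\Phi$, and set $\lambda_\alpha=\{\log(1/\alpha)/2\}^{1/2}$. The letter $C$ denotes an absolute constant and $C_\alpha$ a constant depending only on $\alpha$. Both may change from line to line.

\subsection{The Makarov bound and constant margins}

Let $F_0$ and $F_1$ be the distribution functions of the $Y_i(0)$ and the $Y_i(1)$ over all $n$ units. Let $\hat F_0$ and $\hat F_1$ be those of the observed outcomes in the two arms. Define
\[
D(c)=\max_a\{F_0(a)-F_1(a+c)\},\qquad \hat D(c)=\max_a\{\hat F_0(a)-\hat F_1(a+c)\}.
\]
The Makarov bound is the inequality $n(c)/n\ge D(c)$. The band $\hat D(c)-\lambda/\sqrt N$ fails exactly when
\[
T=\sqrt N\,\max_c\{\hat D(c)-n(c)/n\}
\]
exceeds $\lambda$. Let $\lambda^*_\alpha$ be the largest upper $\alpha$-quantile of $T$ over all populations. It is the smallest constant for which this band is valid at level $\alpha$, and it depends only on $(n,m,\alpha)$.

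For $f\in\mathbb R^n$ put $W(f)=N^{-1/2}\sum_i(p-Z_i)f_i$. Given an ordering of the units, let $W_i$ be the value of $W$ at the indicator of the first $i$ units. Then $W_0=W_n=0$, and the law of $(W_i)$ is the same for every ordering. The variable $\max_iW_i$ is $\sqrt N$ times Smirnov's one-sided two-sample statistic. Let $\kappa_\alpha$ be its upper $\alpha$-quantile, so that $\kappa_\alpha\to\lambda_\alpha$ as $N\to\infty$.

Apart from rounding to whole units in each arm, the KS band of Du and Li (2026, Corollaries 1 and 2) at level $\alpha$ is
\begin{equation}\label{eq:duli}
\hat D(c)-\kappa_{\alpha/2}/\sqrt N .
\end{equation}

\section{Exact randomization test for a single quantile}\label{sec:exact}

Rank the adjusted outcomes $Y_i-cZ_i$, breaking ties by an ordering of the units that is independent of $Z$. Let $R=(R_1,\dots,R_m)$ list the ranks of the treated units in increasing order. A function of $R$ is \emph{increasing} if it is nondecreasing in the coordinatewise order. Let $\nu_k$ be the law of $R$ in the population
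\begin{equation}\label{eq:lf}
(Y_i(0),Y_i(1))=\begin{cases}(i,\ i+c),& i\le k,\\ (0,\ n+1+c),& i>k.\end{cases}
\end{equation}
This law does not depend on $c$ and is easy to simulate.

\begin{theorem}\label{thm:exact}
Fix $1\le k\le n$ and $c\in\mathbb R$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item For every increasing $t$ and every $x$, the maximum of $\Pr\{t(R)\ge x\}$ under $H_{k,c}$ is attained at \eqref{eq:lf}. Hence $P^*_{k,c}=\nu_k\{r:t(r)\ge t(R)\}$ is a valid $p$-value for $H_{k,c}$.
\item If $P(R)$ is any valid $p$-value for $H_{k,c}$ such that $-P$ is increasing, then the choice $t=-P$ gives $P^*_{k,c}\le P(R)$ for every data set.
\item If $n=2m$, $t$ is the one-sided KS statistic of the ranks, and $t(R)=h/m$, then
\[
P^*_{k,c}=\binom{2m}{m}^{-1}\sum_{j=0}^{n-k}\binom{n-k}{j}\binom{k}{m-\max\{h,\,j,\,n-k-j\}} .
\]
\end{enumerate}
\end{theorem}

Part (b) covers Theorem 3 of Caughey et al.\ (2023). With nondecreasing scores $\phi$ and $l=\min(n-k,m)$, their $p$-value is a nonincreasing function of $\sum_{j\le m-l}\phi(R_j+l)$. Unlike that $p$-value, the one in (c) can be small when $k\le n-m$. In the example of Section~\ref{sec:example}, it equals $8008/184756<0.05$ at $k=7$, which gives $n(0)\ge14$.

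The least favorable population changes with $(k,c)$. Theorem~\ref{thm:exact} therefore gives an interval for one prespecified $\tau_{(k)}$ or $n(c)$. For a band, we must understand how many of these hypotheses can be nearly least favorable at once.

\section{Where a population can attain the Makarov bound}\label{sec:geom}

\subsection{Cuts and their slack}

A \emph{cut} is a pair $\theta=(a,b)\in\mathbb R^2$, and its \emph{threshold} is $c=b-a$. It defines three \emph{classes} of units,
\[
S_1=\{i:Y_i(0)>a\},\qquad S_2=\{i:Y_i(1)\le b\},\qquad S_3=\{i:\tau_i>c\}.
\]
Every unit lies in at least one class. We call a unit \emph{shared} if it lies in more than one. Put $G(\theta)=F_0(a)-F_1(b)$, and define $\hat G$ in the same way from $\hat F_0$ and $\hat F_1$. The \emph{slack} of the cut is
\[
e(\theta)=n(c)/n-G(\theta)=(|S_1|+|S_2|+|S_3|-n)/n .
\]
Thus at most $ne(\theta)$ units are shared.

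Let $A=\{i:Y_i(0)\le a\}$, $B=\{i:Y_i(1)\le b\}$ and $f_\theta=p1_A+q1_B$. On unshared units of $S_1$, $S_2$ and $S_3$, the vector $f_\theta$ takes the values $0$, $1$ and $p$. We call these the \emph{weights} of the classes. Direct calculation gives
\begin{equation}\label{eq:marg}
\sqrt N\{\hat F_0(a)-F_0(a)\}=pW(1_A),\qquad \sqrt N\{F_1(b)-\hat F_1(b)\}=qW(1_B),
\end{equation}
and therefore
\begin{equation}\label{eq:basic}
\sqrt N\{\hat G(\theta)-n(c)/n\}=W(f_\theta)-\sqrt N\,e(\theta).
\end{equation}
The sets $A$ and $B$ are initial segments of the orderings by $Y_i(0)$ and by $Y_i(1)$, which we call the two \emph{outcome orderings}. A union bound over them gives $\lambda^*_\alpha\le\kappa_{\alpha/2}$ and recovers \eqref{eq:duli}. A population with distinct outcomes and no effects gives $\lambda^*_\alpha\ge\kappa_\alpha$.

\subsection{Two properties of cuts with small slack}

By \eqref{eq:basic}, only cuts with small slack are likely to cause an error. Cuts form a two-parameter family, but those with small slack are nearly described by one ordering of the units.

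\begin{lemma}\label{lem:order}
Fix a population and $K\ge0$. One can renumber the units and choose $w_1,\dots,w_n\in\{0,1,p\}$ with the following property. For every cut with $ne(\theta)\le K$, the vector $f_\theta$ differs in at most $3K$ coordinates from one of the vectors
\[
g_{r,x}=(w_1,\dots,w_r,x,\dots,x),\qquad 0\le r\le n,\quad x\in\{0,1,p\}.
\]
\end{lemma}

The second property involves only the marginals, so it can be checked against data. It says that two cuts with small slack and different thresholds force certain intervals to be nearly empty. We write $F\{I\}$ for the mass of an interval $I$.

\begin{lemma}\label{lem:pair}
Let $\theta=(a,b)$ and $\theta'=(a',b')$ have thresholds $c$ and $c+\Delta$, where $\Delta>0$. Then $F_0\{I_0\}$ and $F_1\{I_1\}$ are both at most $e(\theta)+e(\theta')$, where
\begin{equation}\label{eq:int}
I_0=(a',a'+\Delta]\setminus(a-\Delta,a],\qquad I_1=(b'-\Delta,b']\setminus(b,b+\Delta].
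\end{equation}
\end{lemma}

\section{Simultaneous inference without the Bonferroni correction}\label{sec:smirnov}

From now on assume $N\ge3$, and put
\[
\delta=(\log N/N)^{1/2},\qquad \eps=(\delta\log N)^{1/2}=N^{-1/4}(\log N)^{3/4}.
\]

\begin{theorem}\label{thm:smirnov}
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item For every population and every $\lambda>\lambda_{1/2}$,
\[
\Pr(T>\lambda+C\eps)\le e^{-2\lambda^2}+C/N .
\]
\item Let $0<\alpha<1/2$. Then $|\lambda^*_\alpha-\lambda_\alpha|\le C_\alpha\eps$. In every population, the band $\hat D(c)-\kappa_\alpha/\sqrt N$ fails with probability at most $\min\{2\alpha,\ \alpha+C_\alpha\eps\}$.
\end{enumerate}
\end{theorem}

The critical value for testing the single hypothesis of no effect is thus asymptotically enough for the whole effect distribution. The theorem allows ties, arbitrary tails and any ratio of arm sizes.

\begin{remark}\label{rem:lattice}
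The remainder in (b) cannot be deleted altogether. Take $n=2m$ and $\alpha=\binom{2m}{m}^{-1}$, so that $\kappa_\alpha/\sqrt N=1-1/m$. In the population \eqref{eq:lf} with $k=n-1$, we have $\hat D(c)=1$ with probability $2\alpha$. On that event the band wrongly asserts $n(c)\ge2$.
\end{remark}

\section{Efficient simultaneous inference}\label{sec:eff}

\subsection{The main result}

\begin{definition}\label{def:reg}
A sequence of experiments is \emph{regular} if $n\to\infty$, $p$ converges in $(0,1)$, and $F_0,F_1$ converge to continuous distribution functions $H_0,H_1$ whose supports are intervals. A threshold $c$ is \emph{regular} if $H_0(a)-H_1(a+c)$ has a unique maximizer $a_c$, and the values $u_c=H_0(a_c)$ and $v_c=H_1(a_c+c)$ satisfy $0<v_c<u_c<1$.
\end{definition}

The definition requires no densities and no rate of convergence, and it does not restrict the dependence between the two potential outcomes. For $(u,v)\in[0,1]^2$, let
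\[
\sigma^2(u,v)=p^2u(1-u)+q^2v(1-v)+2pq\{\min(u,v)-uv\}\le 1/4 .
\]
This is a scaled form of the sharp variance bound for a difference of two proportions (Robins 1988; Aronow et al.\ 2014). Write $\sigma_c$ for the limit of $\sigma(u_c,v_c)$ along the sequence.

\begin{theorem}\label{thm:main}
Let $0<\alpha<1/2$. For every $(n,m)$ there is a band $\ell$ with the following properties.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item It is valid at level $\alpha$ in every finite population.
\item For every data set and every $c$,
\[
\ell(c)\ge\hat D(c)-\min\{\kappa_{\alpha/2},\ \lambda_\alpha+C_\alpha\eps\}/\sqrt N .
\]
\item Along every regular sequence, uniformly over any compact set of regular thresholds,
\[
\ell(c)\ge\hat D(c)-\{z_\alpha\sigma_c+o_P(1)\}/\sqrt N .
\]
Moreover, for each regular $c$ and each $h>z_\alpha\sigma_c$,
\[
\liminf\ \Pr\{\ell(c)>D(c)-h/\sqrt N\}\ \ge\ \Phi(h/\sigma_c-z_\alpha).
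\]
\end{enumerate}
\end{theorem}

On the event in the last display, the band rejects every $H_{k,c}$ that violates the Makarov bound by at least $h/\sqrt N$. The next theorem shows that this guarantee of power is the best possible.

\begin{theorem}\label{thm:lower}
Fix sample sizes $(n,m)$, limits $H_0,H_1$ and a regular threshold $c$ as in Definition~\ref{def:reg}. Let $L_n$ be any statistic, possibly randomized, such that $\Pr\{L_n>n(c)/n\}\le\alpha$ in every population. For each $h>0$ there is a sequence of populations whose marginals converge to $H_0,H_1$ and along which
\[
\limsup\ \Pr\{L_n>D(c)-h/\sqrt N\}\ \le\ \Phi(h/\sigma_c-z_\alpha).
\]
\end{theorem}

The competitor $L_n$ need not use ranks, and it may be designed with knowledge of $c$, $H_0$ and $H_1$. In this minimax sense, covering all quantiles at once has no first-order cost.

\subsection{Construction of the band}\label{sec:constr}

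We reduce the margin at a cut when the data show that, if this cut has small slack, no distant cut can matter. The use of a preliminary confidence event follows Berger and Boos (1994), and discarding slack constraints resembles moment selection (Andrews and Soares 2010). The construction has three steps.

\emph{Step 1: a radius for each cut.} Put $\hat\pi(\theta)=(\hat F_0(a),\hat F_1(b))$. We use the maximum norm on $[0,1]^2$ and call the points of $\{0,1\}^2$ \emph{corners}. A cut $\theta'$ with threshold $c'$ is \emph{compatible} with $\theta$ if both of the following hold:
\begin{itemize}[itemsep=0pt]
\item $\hat G(\theta')\ge\hat D(c')-3\delta$;
\item if the two thresholds differ, then $\hat F_0\{I_0\}\le4\delta$ and $\hat F_1\{I_1\}\le4\delta$, where $I_0,I_1$ are formed by \eqref{eq:int} with the lower-threshold cut in the unprimed role.
\end{itemize}
With the supremum of the empty set read as zero, define
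\[
r(\theta)=3\delta+\sup\big\{\dist\big(\hat\pi(\theta'),\ \{\hat\pi(\theta)\}\cup\{0,1\}^2\big):\ \theta'\text{ is compatible with }\theta\big\}.
\]

\emph{Step 2: critical values.} These depend only on the design. Put
\[
\beta=2\Pr\big\{\max_i|W_i|>\sqrt{\log N}\big\},\qquad\gamma=\alpha-\beta .
\]
Suppose $\gamma>0$, and choose any $\lambda\ge\lambda^*_\gamma$. For $\delta\le t<\gamma/2$, let $\omega(t)$ be the upper $t$-quantile of $\max_{|i-j|\le tn}|W_i-W_j|$. For $\pi\in[0,1]^2$, let $Q(\pi,t)$ be the maximum of zero and of the upper $(\gamma-2t)$-quantiles of $W(p1_A+q1_B)$, taken over all sets of units $A,B$ with $\|(|A|,|B|)/n-\pi\|\le t$. Set
\[
\mu(\pi,r)=\sup_{\delta\le t\le r}\{Q(\pi,t)+\omega(t)\}.
\]
Call a number $r\ge\delta$ \emph{small} if $r<\gamma/2$ and $\mu(\pi,r)\le\lambda$ for every $\pi$.

\emph{Step 3: the band.} Let $M(\theta)=\mu(\hat\pi(\theta),r(\theta))$ if $r(\theta)$ is small, and $M(\theta)=\lambda$ otherwise. Define
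\begin{equation}\label{eq:band}
\ell(c)=\sup\big\{\hat G(\theta)-M(\theta)/\sqrt N:\ \theta\text{ has threshold }c\big\}.
\end{equation}

\begin{proposition}\label{prop:band}
Let $0<\alpha<1/2$. For any choice of $\lambda\ge\lambda^*_\gamma$, the band \eqref{eq:band} has properties (a) and (c) of Theorem~\ref{thm:main}, and $\ell(c)\ge\hat D(c)-\lambda/\sqrt N$.
\end{proposition}

Theorem~\ref{thm:main} uses $\lambda=\lambda^*_\gamma$, which is a maximum over finitely many order types of populations and is impractical to compute. The explicit choice $\lambda=\kappa_{\gamma/2}$ gives up (b) but keeps both exact validity and efficiency. If asymptotic coverage is enough, there is a much simpler band.

\begin{corollary}\label{cor:wald}
Let $0<\alpha<1/2$. Let $\hat\theta_c$ maximize $\hat G$ among cuts with threshold $c$, and put $\hat\sigma_c=\sigma(\hat\pi(\hat\theta_c))$. Along a regular sequence, for any compact set $\mathcal K$ of regular thresholds,
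\[
\liminf\ \Pr\big\{n(c)/n\ge\hat D(c)-z_\alpha\hat\sigma_c/\sqrt N\text{ for all }c\in\mathcal K\big\}\ge1-\alpha .
\]
\end{corollary}

\section{Conclusion and discussion}\label{sec:disc}

Simultaneous randomization inference for effect quantiles can be exactly valid and asymptotically efficient at the same time. Without conditions on the marginals, Smirnov's constant is the optimal constant margin. At regular marginals, the optimal margin is that of one normal interval.

The results have three limits. First, the reduced margin in \eqref{eq:band} requires $3\delta<\gamma/2$, and so $N>10^5$ at the 5\% level. That band shows what exact inference can achieve. For experiments of ordinary size, the usable procedures are those of Theorem~\ref{thm:exact}, Theorem~\ref{thm:smirnov}(b) and Corollary~\ref{cor:wald}. Second, efficiency is proved only at regular thresholds. We do not claim that our band dominates bands based on Stephenson ranks for every data set, particularly at the most extreme quantiles. Third, the failure in Remark~\ref{rem:lattice} comes from the discreteness of the KS statistic. We do not know whether adding $O(1/N)$ to the margin $\kappa_\alpha/\sqrt N$ always restores exact validity.

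\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Andrews, D. W. K. and Soares, G. (2010). Inference for parameters defined by moment inequalities using generalized moment selection. \emph{Econometrica} 78, 119--157.

Aronow, P. M., Green, D. P. and Lee, D. K. K. (2014). Sharp bounds on the variance in randomized experiments. \emph{Ann. Statist.} 42, 850--871.

Berger, R. L. and Boos, D. D. (1994). P values maximized over a confidence set for the nuisance parameter. \emph{J. Amer. Statist. Assoc.} 89, 1012--1016.

Caughey, D., Dafoe, A., Li, X. and Miratrix, L. (2023). Randomisation inference beyond the sharp null: bounded null hypotheses and quantiles of individual treatment effects. \emph{J. R. Stat. Soc. B} 85, 1471--1491. Theorem numbers refer to arXiv:2101.09195.

Chen, Z. and Li, X. (2024). Enhanced inference for distributions and quantiles of individual treatment effects in various experiments. arXiv:2407.13261.

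Du, J. and Li, X. (2026). Sharp design-based inference for quantiles of individual treatment effects. arXiv:2611.00607.

Ehrhard, A. (1983). Sym\'etrisation dans l'espace de Gauss. \emph{Math. Scand.} 53, 281--301.

Fan, Y. and Park, S. S. (2010). Sharp bounds on the distribution of treatment effects and their statistical inference. \emph{Econometric Theory} 26, 931--951.

Firpo, S., Galvao, A. F. and Parker, T. (2023). Uniform inference for value functions. \emph{J. Econometrics} 235. arXiv:1911.10215.

Firpo, S. and Ridder, G. (2019). Partial identification of the treatment effect distribution and its functionals. \emph{J. Econometrics} 213, 210--234.

Fogarty, C. B. (2026). Gaussian comparison above the median. arXiv:2607.06874.

Gnedenko, B. V. and Korolyuk, V. S. (1951). On the maximum discrepancy between two empirical distributions. \emph{Dokl. Akad. Nauk SSSR} 80, 525--528.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 13--30.

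Imbens, G. W. and Manski, C. F. (2004). Confidence intervals for partially identified parameters. \emph{Econometrica} 72, 1845--1857.

Kim, D., Su, Y., Bowers, J. and Li, X. (2026). Randomization tests for distributions of individual treatment effects via combined rank statistics. arXiv:2605.08027.

Koml\'os, J., Major, P. and Tusn\'ady, G. (1975). An approximation of partial sums of independent RV's, and the sample DF. I. \emph{Z. Wahrsch. Verw. Gebiete} 32, 111--131.

Makarov, G. D. (1982). Estimates for the distribution function of a sum of two random variables when the marginal distributions are fixed. \emph{Theory Probab. Appl.} 26, 803--806.

Massart, P. (1990). The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Ann. Probab.} 18, 1269--1283.

Robins, J. M. (1988). Confidence intervals for causal parameters. \emph{Stat. Med.} 7, 773--785.

Ruiz, G. and Padilla, O. H. M. (2022). High confidence inference on the probability an individual benefits from treatment using experimental or observational data with known propensity scores. arXiv:2205.09094.

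Su, Y. and Li, X. (2024). Treatment effect quantiles in stratified randomized experiments and matched observational studies. \emph{Biometrika} 111, 235--254.

\endgroup

\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{A\arabic{section}}
\begin{center}\bf\Large Supplementary Material\end{center}

\section{Proof for a single quantile}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
(a) Under $H_{k,c}$, choose $k$ units with $\tau_i\le c$ and raise their $Y_i(1)$ to $Y_i(0)+c$. Give every other unit the outcomes $(-L,L+c)$, with $L$ sufficiently large. For each assignment, no treated outcome falls and no control outcome rises. Since $R_j-j$ counts the controls ranked below the $j$th lowest treated unit, no $R_j$ decreases.

In the new population, the adjusted outcomes of the chosen units do not depend on $Z$, so after tie breaking these units have a fixed order. Every other unit lies below all of them if it is a control, and above all of them if it is treated. By exchangeability, $R$ now has law $\nu_k$. This proves the upper bound, and \eqref{eq:lf} itself satisfies $H_{k,c}$. Finally, $\{P^*_{k,c}\le\alpha\}$ is an event of the form $\{t(R)\ge x\}$ with $\nu_k$-probability at most $\alpha$.

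(b) Validity of $P$ in the population \eqref{eq:lf} gives $\nu_k\{r:P(r)\le x\}\le x$ for all $x\ge0$. Take $x=P(R)$.

(c) We use the reflection argument of Gnedenko and Korolyuk (1951). Put $s=n-k$, and suppose that $j$ of the last $s$ units in \eqref{eq:lf} are controls. Read the first $k$ units in order, stepping up at a control and down at a treated unit. This gives a path from height $j$ to height $s-j$ whose maximum is $m\,t(R)$. If $h\le\max(j,s-j)$, all $\binom{k}{m-j}=\binom{k}{m-s+j}$ such paths have maximum at least $h$. Otherwise, reflection after the first visit to $h$ matches the paths that reach $h$ with the paths that have $m-h$ downward steps. Summing over $j$ gives the formula.
\end{proof}

\section{Proofs for cuts with small slack}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
Give unit $i$ the coordinates $(y_{i1},y_{i2},y_{i3})=(Y_i(0),-Y_i(1),\tau_i)$, and give a cut the coordinates $(t_1,t_2,t_3)=(a,-b,c)$. Both triples sum to zero. The class $S_j$ is an upper set in the $j$th coordinate. If $i\notin S_j$ then $y_{ij}\le t_j$, and the inequality is strict when $j=2$.

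Consider only cuts with $ne(\theta)\le K$. Say that a cut is \emph{settled} on a set of units $U$ if one of its classes contains all but at most $2K$ units of $U$.

\emph{Claim: for every $U$ there is $j\in\{1,2,3\}$ such that $S_j(\theta)$ meets $U$ for every cut $\theta$ that is not settled on $U$.}

Suppose not. Then there are unsettled cuts $\theta^1,\theta^2,\theta^3$ with $S_j(\theta^j)\cap U=\emptyset$. Delete from $U$ the units that are shared for any of these three cuts, and call the remainder $U'$. Let $\{j,l,l'\}=\{1,2,3\}$. More than $2K$ units of $U$ lie outside $S_{l'}(\theta^j)$, and for the cut $\theta^j$ they lie in $S_l$ alone. At most $2K$ of them are deleted on account of the other two cuts. Hence $S_l(\theta^j)$ meets $U'$ whenever $l\ne j$.

Let $i_l$ maximize the $l$th coordinate over $U'$. For the cut $\theta^j$ we have $i_j\notin S_j$, $i_l\in S_l$ and $i_{l'}\in S_{l'}$. Units of $U'$ are unshared, so $i_l\notin S_{l'}$ and $i_{l'}\notin S_l$. Consequently
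\[
y_{i_j,j}+y_{i_l,l'}+y_{i_{l'},l}<t_1+t_2+t_3=0 .
\]
Add these inequalities over $j=1,2,3$. Each of the nine terms $y_{i_l,j}$ appears exactly once, so the left side is zero. This contradiction proves the claim.

Start with $U_0$ equal to the set of all units. Given $U_r$ with $r<n$, take $j$ from the claim and remove a unit that maximizes the $j$th coordinate over $U_r$. Number this unit $r+1$, let $w_{r+1}$ be the weight of class $j$, and call the remaining set $U_{r+1}$. The removed unit belongs to $S_j(\theta)$ for every cut that is not settled on $U_r$.

Given $\theta$, let $r$ be the first index for which $\theta$ is settled on $U_r$. It exists because $U_n$ is empty. Let $x$ be the weight of a class that contains all but at most $2K$ units of $U_r$. Then $f_\theta$ agrees with $g_{r,x}$ except on those units and on the at most $K$ shared units.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
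Take a unit that is unshared for both cuts. It suffices to show that $Y_i(0)\notin I_0$ and $Y_i(1)\notin I_1$.

Suppose $a'<Y_i(0)\le a'+\Delta$. The unit lies in $S_1(\theta')$, so $Y_i(1)>b'$ and $\tau_i\le c+\Delta$. Then $\tau_i>b'-a'-\Delta=c$. The unit therefore lies in $S_3(\theta)$, which gives $Y_i(0)\le a$ and $Y_i(1)>b$. Hence $Y_i(0)>b-c-\Delta=a-\Delta$, and $Y_i(0)\notin I_0$.

Suppose $b'-\Delta<Y_i(1)\le b'$. The unit lies in $S_2(\theta')$, so $Y_i(0)\le a'$ and $\tau_i\le c+\Delta$. Again $\tau_i>c$, so $Y_i(0)\le a$ and $Y_i(1)>b$. Hence $Y_i(1)\le a+c+\Delta=b+\Delta$, and $Y_i(1)\notin I_1$.
\end{proof}

\section{Proofs for the constant margin}

We use three standard facts about a Brownian bridge $\BB$. For $x>0$ and $0<t\le1$,
\begin{equation}\label{eq:bb}
\begin{gathered}
\Pr(\sup\BB>x)=e^{-2x^2},\qquad \Pr(\sup|\BB|>x)\le2e^{-2x^2},\\
\Pr\Big\{\sup_{|u-v|\le t}|\BB(u)-\BB(v)|>x\Big\}\le (C/t)\,e^{-x^2/(Ct)} .
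\end{gathered}
\end{equation}
Given an ordering of the units, put $\WW(g)=\sum_ig_i\{\BB(i/n)-\BB((i-1)/n)\}$. This is a centered Gaussian process with covariance $\overline{gg'}-\bar g\,\bar g'$, where a bar denotes an average over units.

\begin{lemma}\label{lem:couple}
For any ordering, $Z$ can be coupled with a bridge $\BB$ so that, with probability at least $1-C/N$,
\[
\max_i|W_i-\BB(i/n)|\le C\eps,\qquad \max_i|W_i|\le\sqrt{\log N},\qquad \max_{|i-j|\le\delta n}|W_i-W_j|\le C\eps .
\]
On this event, $|W(g)-\WW(g)|\le C\eps$ for every $g\in[0,1]^n$ that changes value at most five times along the ordering.
\end{lemma}

\begin{proof}
We may assume that $N$ is large. Take independent uniform samples of sizes $n-m$ and $m$, with empirical distribution functions $E_0$ and $E_1$ and pooled order statistics $U_{(i)}$. Let $Z_i=1$ if $U_{(i)}$ comes from the second sample. Then $Z$ has the required law, and $W_i=\sqrt N(E_0-E_1)(U_{(i)})$.

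Koml\'os et al.\ (1975) show that the empirical distribution function $E$ of $l$ uniform variables can be coupled with a bridge so that
\[
\Pr\Big[\sup_u\big|\sqrt l\{E(u)-u\}-\BB(u)\big|>(C\log l+x)/\sqrt l\Big]\le Ce^{-x/C}\qquad(x>0).
\]
Apply this independently to the two samples, both of size at least $N$, to obtain bridges $\BB_0$ and $\BB_1$. With probability at least $1-C/N$, the process $\sqrt N(E_0-E_1)$ is uniformly within $C\log N/\sqrt N$ of the bridge $\BB=\sqrt p\,\BB_0-\sqrt q\,\BB_1$.

The Dvoretzky--Kiefer--Wolfowitz inequality (Massart 1990) gives $\Pr(\max_i|U_{(i)}-i/n|>\delta)\le2e^{-2n\delta^2}\le2/N$. By \eqref{eq:bb}, with probability at least $1-C/N$ the oscillation of $\BB$ over distances up to $\delta$ is at most $C\eps$, and $\sup|\BB|\le(\log N/2)^{1/2}$. The three bounds follow. The last assertion follows by summation by parts.
\end{proof}

The next lemma uses a one-sided analogue of Anderson's inequality. Gaussian comparisons of this type, and their use in one-sided inference, are developed by Fogarty (2026). We derive the case we need from the inequality of Ehrhard (1983): for a nondegenerate Gaussian measure $\nu$, convex sets $K,K'$ of positive measure, and $0<t<1$,
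\[
\Phi^{-1}[\nu\{tK+(1-t)K'\}]\ge t\,\Phi^{-1}\{\nu(K)\}+(1-t)\,\Phi^{-1}\{\nu(K')\}.
\]

\begin{lemma}\label{lem:gauss}
If $g_1\le\dots\le g_J$ coordinatewise in $[0,1]^n$ and $\lambda>\lambda_{1/2}$, then $\Pr\{\max_j\WW(g_j)>\lambda\}\le e^{-2\lambda^2}$.
\end{lemma}

\begin{proof}
Take further independent bridges $\BB_1',\dots,\BB_n'$, and put $V_j=n^{-1/2}\sum_i\BB_i'(g_{ji})$. For $j\le l$, the covariance of $V_j$ and $V_l$ is $\bar g_j-\overline{g_jg_l}$. Hence the vector $(\WW(g_j)+V_j)_j$ has the law of $(\BB(\bar g_j))_j$.

Let $\xi_j$ be independent standard normal variables and let $\eta>0$. Define
\[
\psi(v)=\Pr\{\WW(g_j)+\eta\xi_j+v_j\le\lambda\text{ for all }j\}\in(0,1),\qquad v\in\mathbb R^J.
\]
Ehrhard's inequality, applied to translates of an orthant, shows that $\Phi^{-1}\circ\psi$ is concave. Thus $\psi(v)\le\Phi(x+b^\top v)$ for $x=\Phi^{-1}\{\psi(0)\}$ and some vector $b$. It follows that
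\[
E\psi(V)\le\Phi\big[x/\{1+\operatorname{Var}(b^\top V)\}^{1/2}\big]\le\max\{\psi(0),1/2\}.
\]
Let $\eta\to0$. No centered Gaussian variable has an atom at $\lambda>0$, so
\[
1-e^{-2\lambda^2}\le\Pr\{\max_j\BB(\bar g_j)\le\lambda\}\le\max\big[\Pr\{\max_j\WW(g_j)\le\lambda\},\,1/2\big].
\]
The left side exceeds $1/2$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smirnov}]
(a) Let $\Theta=\{\theta:e(\theta)\le\delta\}$, and apply Lemma~\ref{lem:order} with $K=\delta n$. The vectors
\begin{equation}\label{eq:chain}
0=g_{0,0}\le g_{1,0}\le\dots\le g_{n,0}=g_{n,1}\le g_{n-1,1}\le\dots\le g_{0,1}=1
\end{equation}
form a chain. Let $T'\ge0$ be the maximum of $W$ over this chain. Since $g_{r,p}=qg_{r,0}+pg_{r,1}$, we have $W(g_{r,x})\le T'$ for all three values of $x$.

Divide $[0,1]^2$ into at most $4N$ squares of side at most $\delta$. For each square that contains $(F_0(a),F_1(b))$ for some cut in $\Theta$, select one such cut. For a selected cut, the difference $d=f_\theta-g_{r,x}$ from Lemma~\ref{lem:order} lies in $[-1,1]^n$ and has at most $3\delta n$ nonzero entries. Up to sign, $\sqrt N\,W(d)$ is the centered sum of $d$ over the smaller arm, which has at most $2N$ units. By Hoeffding (1963, Theorem 4), its moment generating function is at most that for sampling with replacement. Bernstein's inequality therefore gives
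\[
\Pr\{W(d)>y\}\le\exp\Big\{-\frac{y^2}{12\delta+4y/(3\sqrt N)}\Big\}.
\]
Because $\eps/\sqrt N\le\delta$, this is at most $N^{-3}$ at $y=9\eps$. So, with probability at least $1-C/N$, every selected cut satisfies $W(f_\theta)\le T'+9\eps$.

Now apply the second and third bounds of Lemma~\ref{lem:couple} to both outcome orderings. The third gives $W(f_\theta)\le T'+C\eps$ for every $\theta\in\Theta$, by comparison with the selected cut in the same square. The second gives $W(f_\theta)\le\sqrt N\delta<\sqrt Ne(\theta)$ for every $\theta\notin\Theta$. By \eqref{eq:basic}, $T\le T'+C\eps$ with probability at least $1-C/N$.

Finally, list the units with $w_i=0$, then those with $w_i=1$, then those with $w_i=p$, each group in increasing order of $i$. Along this ordering, every vector in \eqref{eq:chain} changes value at most five times. Lemmas~\ref{lem:couple} and~\ref{lem:gauss} give $\Pr(T'>\lambda+C\eps)\le e^{-2\lambda^2}+C/N$, and (a) follows.

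(b) Since $0\le T\le\sqrt N$, we may assume that $N$ exceeds a constant depending on $\alpha$. Part (a) gives $\lambda^*_\alpha\le\lambda_{\alpha-C/N}+C\eps\le\lambda_\alpha+C_\alpha\eps$. Lemma~\ref{lem:couple} and \eqref{eq:bb} give $|\kappa_\alpha-\lambda_\alpha|\le C_\alpha\eps$, and we know that $\lambda^*_\alpha\ge\kappa_\alpha$. This proves the first assertion. Part (a) with $\lambda=\kappa_\alpha-C\eps$ gives $\Pr(T>\kappa_\alpha)\le\alpha+C_\alpha\eps$. The bound $2\alpha$ is the union bound after \eqref{eq:basic}.
\end{proof}

\section{Proofs for the efficient band}

Write $\pi(\theta)=(F_0(a),F_1(b))$. Let $\mathcal E$ be the event that $\max_i|W_i|\le\sqrt{\log N}$ in both outcome orderings. By Lemma~\ref{lem:couple}, $\Pr(\mathcal E^c)\le\beta\le C/N$. By \eqref{eq:marg}, on $\mathcal E$ the quantities $\|\hat\pi-\pi\|$, $|\hat G-G|$ and $|\hat D-D|$ are everywhere at most $\delta$.

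\begin{proof}[Proof of Proposition~\ref{prop:band}]
The last assertion holds because $0\le M\le\lambda$.

\emph{Validity.} Fix a population and let $\Theta=\{\theta:e(\theta)\le\delta\}$. This set is nonempty, since a cut with $S_1=S_2=\emptyset$ has no slack. By \eqref{eq:basic}, the band fails only if $W(f_\theta)-\sqrt Ne(\theta)>M(\theta)$ for some cut. On $\mathcal E$, this requires $\theta\in\Theta$.

On $\mathcal E$, any $\theta'\in\Theta$ is compatible with any $\theta\in\Theta$. Indeed,
\[
\hat G(\theta')\ge n(c')/n-2\delta\ge D(c')-2\delta\ge\hat D(c')-3\delta .
\]
Moreover, $I_0$ and $I_1$ are half-open intervals of population mass at most $2\delta$ by Lemma~\ref{lem:pair}, and so of empirical mass at most $4\delta$.

For $\theta\in\Theta$, define the nonrandom radius
\[
\rho(\theta)=\max_{\theta'\in\Theta}\dist\big(\pi(\theta'),\{\pi(\theta)\}\cup\{0,1\}^2\big).
\]
It takes finitely many values. Let $\theta^*$ minimize it, and put $r^*=\rho(\theta^*)+\delta$. On $\mathcal E$, every $\theta\in\Theta$ satisfies
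\begin{equation}\label{eq:rad}
r(\theta)\ge3\delta+\rho(\theta)-2\delta\ge r^*.
\end{equation}
The small numbers form an initial segment of $[\delta,\infty)$. Which of the following two cases applies is determined by the population and the design.

Suppose that $r^*$ is not small. By \eqref{eq:rad}, on $\mathcal E$ we have $M(\theta)=\lambda$ for all $\theta\in\Theta$. The failure probability is then at most $\beta+\Pr(T>\lambda)\le\beta+\gamma=\alpha$.

Suppose that $r^*$ is small. By \eqref{eq:rad}, on $\mathcal E$ we have $M(\theta)\ge\mu(\hat\pi(\theta),r^*)$ for all $\theta\in\Theta$, whether or not $r(\theta)$ is small. Let $Q^*$ be the upper $(\gamma-2r^*)$-quantile of $W(f_{\theta^*})$. Outside an event of probability at most $\beta+2r^*+(\gamma-2r^*)=\alpha$, the following all hold:
\begin{itemize}[itemsep=0pt]
\item the event $\mathcal E$;
\item $|W_i-W_j|\le\omega(r^*)$ whenever $|i-j|\le r^*n$, in both outcome orderings;
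\item $W(f_{\theta^*})\le Q^*$.
\end{itemize}
Take $\theta\in\Theta$. If $\pi(\theta)$ is within $\rho(\theta^*)$ of a corner, then $W(f_\theta)\le\omega(r^*)$ because $W_0=W_n=0$. Otherwise $\pi(\theta)$ is within $\rho(\theta^*)$ of $\pi(\theta^*)$, so $W(f_\theta)\le Q^*+\omega(r^*)$. In that case $\|\hat\pi(\theta)-\pi(\theta^*)\|\le r^*$, and hence $Q^*\le Q(\hat\pi(\theta),r^*)$. In both cases $W(f_\theta)\le\mu(\hat\pi(\theta),r^*)\le M(\theta)$, and the band does not fail.

\emph{The radius tends to zero.} Consider a regular sequence and a compact set $\mathcal K$ of regular thresholds. We claim that $r(\hat\theta_c)\to0$ and $\hat\pi(\hat\theta_c)-(u_c,v_c)\to0$, uniformly over $c\in\mathcal K$ and over assignments in $\mathcal E$. Uniqueness of the maximizer makes $a_c$ continuous on $\mathcal K$. It therefore suffices to consider any sequence of assignments in $\mathcal E$ and thresholds $c_n\to c\in\mathcal K$. Along such a sequence, $\hat F_0\to H_0$ and $\hat F_1\to H_1$ uniformly. The function $H_0(a)-H_1(a+c)$ vanishes at infinity and has a unique, positive maximum. Hence $\hat\theta_{c_n}\to\theta_c=(a_c,a_c+c)$.

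Suppose the radius does not tend to zero. Along a subsequence, there are compatible cuts $\theta_n'$, with thresholds $c_n'$, such that $\hat\pi(\theta'_n)$ tends to a point $\pi'$ that is neither a corner nor $(u_c,v_c)$. We may assume that both coordinates of $\theta_n'$ converge in $[-\infty,\infty]$. At least one limit is finite, since $\pi'$ is not a corner.

If exactly one is finite, then $c_n'\to\pm\infty$. If $c_n'\to-\infty$, then $\hat D(c'_n)\to1$, and compatibility forces $\pi'=(1,0)$. If $c_n'\to+\infty$, then $\pi'$ has first coordinate $0$ or second coordinate $1$, so $\hat G(\theta'_n)$ has a negative limit. This contradicts compatibility, because $\hat D\ge0$. Thus $\theta'_n$ tends to a finite cut.

If this limiting cut has threshold $c$, compatibility makes it a maximizer at that threshold. It then equals $\theta_c$, which is excluded. So the two limiting cuts have different thresholds. Call them $(a,b)$ and $(a',b')$, labelled as in Lemma~\ref{lem:pair}. Compatibility and continuity give $H_0\{I_0\}=H_1\{I_1\}=0$. The supports are intervals, so $H_z$ equals $0$ or $1$ at the endpoints of any $H_z$-null interval of positive length. Put $t=a-a'$, so that $b'-b=\Delta-t$.
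\begin{itemize}[itemsep=0pt]
\item If $0<t<\Delta$, then $I_0=(a,a+\Delta-t]$ and $I_1=(b-t,b]$. Hence $(H_0(a),H_1(b))$ is a corner.
\item If $t<0$ or $t>\Delta$, both intervals have positive length, $I_0$ begins at $a'$, and $I_1$ ends at $b'$. Hence $(H_0(a'),H_1(b'))$ is a corner.
\item If $t=0$, then $I_0=(a_c,a_c+\Delta]$. If $t=\Delta$, then $I_1=(a_c+c-\Delta,a_c+c]$.
\end{itemize}
The first two cases are impossible because neither limit is a corner. The third contradicts $0<v_c<u_c<1$. This proves the claim.

\emph{The margin.} Let $r_n\ge\delta$ be any nonrandom sequence tending to zero, and fix $\eta>0$. By Lemma~\ref{lem:couple} and \eqref{eq:bb}, for large $n$ and all $t\in[\delta,r_n]$,
\[
\Pr\Big(\max_{|i-j|\le tn}|W_i-W_j|>\eta\Big)\le C/N+(C/t)e^{-\eta^2/(Ct)}\le t .
\]
Thus $\omega(t)\to0$ uniformly in this range.

For sets of units $A$ and $B$, order the units by the four cells that these sets generate. By Lemma~\ref{lem:couple}, with probability at least $1-C/N$ the variable $W(p1_A+q1_B)$ is within $C\eps$ of a centered normal variable. Its variance is at most $\sigma^2(|A|/n,|B|/n)$, because $|A\cap B|\le\min(|A|,|B|)$. Since $\gamma-2t\to\alpha<1/2$, we obtain
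\[
\mu(\pi,r_n)\le z_\alpha\sigma(\pi)+o(1)\le z_\alpha/2+o(1),\qquad\text{uniformly in }\pi .
\]
The inequality $1-\Phi(z)<e^{-z^2/2}$ for $z>0$ gives $z_\alpha/2<\lambda_\alpha$, while $\lambda\ge\kappa_\gamma\ge\kappa_\alpha\to\lambda_\alpha$. So $r_n$ is small for large $n$. Together with the claim, this shows that on $\mathcal E$ we have $M(\hat\theta_c)\le z_\alpha\sigma_c+o(1)$ uniformly over $\mathcal K$. This is the first assertion of (c).

\emph{Power.} Let $\theta_n$ maximize $G$ at the regular threshold $c$. Then $\pi(\theta_n)\to(u_c,v_c)$, and
\[
\sqrt N\{\ell(c)-D(c)\}\ge W(f_{\theta_n})-z_\alpha\sigma_c-o_P(1).
\]
As above, $W(f_{\theta_n})$ is within $o_P(1)$ of a centered normal variable with variance at most $\sigma_c^2+o(1)$. For $h>z_\alpha\sigma_c$, the probability that the right side exceeds $-h$ is therefore at least $\Phi(h/\sigma_c-z_\alpha)-o(1)$.
\end{proof}

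\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\gamma>0$ and $\lambda^*_\gamma\le\kappa_{\alpha/2}$, use \eqref{eq:band} with $\lambda=\lambda^*_\gamma$. Otherwise use $\hat D(c)-\lambda^*_\alpha/\sqrt N$. This choice depends only on $(n,m,\alpha)$. Either band is valid and has margin at most $\kappa_{\alpha/2}/\sqrt N$.

Since $\beta\le C/N$, Theorem~\ref{thm:smirnov}(a) gives $\lambda^*_\gamma\le\lambda_\alpha+C_\alpha\eps$ for large $N$. Also $\kappa_{\alpha/2}\to\lambda_{\alpha/2}>\lambda_\alpha$, so the first band is used for all large $N$. Proposition~\ref{prop:band} now gives (b) and (c), after enlarging $C_\alpha$ to cover bounded $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wald}]
Take $\alpha'\in(\alpha,1/2)$. On $\mathcal K$, the function $\sigma_c$ is bounded away from zero, and $\hat\sigma_c\to\sigma_c$ uniformly in probability. By Theorem~\ref{thm:main}(c), with probability tending to one the stated band lies below the valid level-$\alpha'$ band throughout $\mathcal K$. Let $\alpha'\downarrow\alpha$.
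\end{proof}

\section{Proof of the minimax bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $u=u_c$, $v=v_c$ and $s=u-v$. We construct two priors on populations and show that distinguishing them is asymptotically a Gaussian shift problem.

\emph{The priors.} Let $(u_n,v_n)=(u,v)+O(n^{-1/2})$, with $nu_n$ and $nv_n$ integers. Draw $\eta_0$ and $\eta_1$ independently and uniformly from $(0,n^{-1/4})$. Allocate the units at random to three types, of sizes $n(1-u_n)$, $nv_n$ and $n(u_n-v_n)$. Given these choices, generate $(Y_i(0),Y_i(1))=(H_0^{-1}(U_i),H_1^{-1}(V_i))$ independently across units as follows.
\begin{itemize}[itemsep=0pt]
\item Type 1: $V_i$ is uniform on $(v,1-s)$, and $U_i=V_i+s$.
\item Type 2: $V_i$ is uniform on $(0,v)$, and $U_i=V_i+s$.
\item Type 3: $U_i$ is uniform on $(s,u)$ with probability $\eta_0$, and on $(0,s)$ otherwise. Independently, $V_i$ is uniform on $(v,1-s)$ with probability $\eta_1$, and on $(1-s,1)$ otherwise.
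\end{itemize}
For types 1 and 2, the maximality of $s$ gives $H_0(Y_i(1)-c)\le V_i+s=H_0(Y_i(0))$. Since $H_0$ is strictly increasing near $Y_i(0)$, it follows that $\tau_i\le c$. For type 3 we have $Y_i(0)<a_c$ and $Y_i(1)>a_c+c$, so $\tau_i>c$. The types are therefore exactly the classes of the cut $\theta_c=(a_c,a_c+c)$, and
\[
n(c)/n=D(c)=u_n-v_n .
\]
The marginals converge uniformly in probability to $H_0$ and $H_1$.

\emph{Reduction to two proportions.} A control observation falls in one of the cells $(0,s)$, $(s,u)$, $(u,1)$ on the $U$ scale. A treated observation falls in one of $(0,v)$, $(v,1-s)$, $(1-s,1)$ on the $V$ scale. Given the six counts, the cells are arranged uniformly among the units, and the values are independent and uniform within cells. This conditional law does not involve $(u_n,v_n)$. Hence $(\hat\pi(\theta_c),K_0,K_1)$ is sufficient, where $K_0$ and $K_1$ are the counts in the two middle cells.

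Under a given prior, $\hat\pi(\theta_c)$ determines the table of types by arms. With probability tending to one, the numbers of type 2 and type 3 controls are within $n^{2/3}$ of $(n-m)v$ and $(n-m)s$. Condition on such a table, with $J$ controls of type 3. Then $K_0$ is the number of type 2 controls plus a $\operatorname{Bin}(J,\eta_0)$ variable. This variable is at most $Jn^{-1/4}+\sqrt n$ with probability tending to one. It takes each value $j$ with probability at most
\[
n^{1/4}\int_0^1\binom Jj x^j(1-x)^{J-j}\,dx=\frac{n^{1/4}}{J+1}.
\]
Since $n^{2/3}=o(n^{3/4})$, the conditional law of $K_0$ is within $o(1)$ in total variation of the uniform law on the integers between $(n-m)v$ and $(n-m)(v+sn^{-1/4})$. The same argument applies to $K_1$, which is conditionally independent of $K_0$. So, up to $o(1)$ in total variation, $(K_0,K_1)$ is independent of $\hat\pi(\theta_c)$ and has a law that does not involve $(u_n,v_n)$.

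\emph{The Gaussian shift.} The table is multivariate hypergeometric, with three type proportions bounded away from zero. By Stirling's formula, $\sqrt N\{\hat\pi(\theta_c)-(u_n,v_n)\}$ satisfies a local central limit theorem. By \eqref{eq:marg}, with $p$ and $q$ now denoting their limits, the limiting covariance is
\[
\Sigma=\begin{pmatrix}p^2u(1-u)&-pq\,v(1-u)\\-pq\,v(1-u)&q^2v(1-v)\end{pmatrix}.
\]
This matrix is positive definite because $0<v<u<1$. For $d=(1,-1)^\top$ we have $d^\top\Sigma d=\sigma_c^2$.

For the alternative prior, take $(u_n,v_n)=(u,v)+O(1/n)$, and put $s_n=u_n-v_n$. For the null prior, subtract $h\Sigma d/(\sigma_c^2\sqrt N)$ from this point, and round by $O(1/n)$ so that $n(c)/n\le s_n-h/\sqrt N$. Under both priors $\hat\pi(\theta_c)$ lies on the same lattice. The local limit theorem thus shows that the log likelihood ratio of $\hat\pi(\theta_c)$ is asymptotically $\mathcal N(\mp h^2/(2\sigma_c^2),\,h^2/\sigma_c^2)$ under the null and the alternative, respectively.

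The test that rejects when $L_n>s_n-h/\sqrt N$ has level $\alpha$ under the null prior. By the Neyman--Pearson lemma, its power averaged over the alternative prior is at most $\Phi(h/\sigma_c-z_\alpha)+o(1)$. Under that prior $D(c)=s_n$, and populations whose marginals are within $o(1)$ of $H_0,H_1$ have probability tending to one. For each large $n$, one such population therefore has rejection probability at most $\Phi(h/\sigma_c-z_\alpha)+o(1)$. These populations form the required sequence.
\end{proof}

\end{document}
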